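\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[Nonsoluble length and intravariant subgroups]{\boldmath Nonsoluble and non-$p$-soluble length\\ via intravariant subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonsoluble length $\lambda(G)$ of a finite group $G$ counts the semisimple layers needed to build $G$ from soluble and semisimple groups. Khukhro and Shumyatsky proved that $\lambda(G)\leq 2L_2+1$, where $L_2$ is the largest $2$-length of a soluble subgroup, and that for odd $p$ the non-$p$-soluble length is at most the largest $p$-length of a $p$-soluble subgroup. We deduce both results from one short construction, which lifts a soluble subgroup through a semisimple layer. The proof gives slightly more: the first bound becomes $2L_2$, and soluble subgroups suffice in the second.
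\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. Consider the normal series of $G$ in which every factor that is not $p$-soluble is a direct product of nonabelian simple groups of orders divisible by $p$. The least possible number of such factors is the \emph{non-$p$-soluble length} $\lambda_p(G)$. By the Feit--Thompson theorem \cite{ft}, $2$-soluble groups are soluble and nonabelian simple groups have even order, so $\lambda_2(G)$ is the \emph{nonsoluble length} $\lambda(G)$. The \emph{$p$-length} $l_p(H)$ of a $p$-soluble group $H$ is the least number of $p$-factors in a normal series of $H$ whose factors are $p$-groups or $p'$-groups. We put
$$
L_p(G)=\max\{\,l_p(H)\mid H\text{ is a soluble subgroup of }G\,\}.
$$

Estimates for $\lambda_p$ are implicit in the reduction theorems of Hall and Higman \cite{hh} and of Wilson \cite{wil}. The parameter itself was introduced by Khukhro and Shumyatsky, whose main theorem \cite[Theorem~1.1]{ks} bounds it in terms of the $p$-lengths of subgroups. Our purpose is to give a short proof of that theorem in the following form.

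\begin{theorem}\label{t-main}
Let $G$ be a finite group.

\emph{(a)} We have $\lambda(G)\leq 2L_2(G)$.

\emph{(b)} If $p$ is an odd prime, then $\lambda_p(G)\leq L_p(G)$.
\end{theorem}

In \cite{ks} the bound in (a) is $2L_2(G)+1$, and the maximum in (b) is taken over all $p$-soluble subgroups. Thus Theorem~\ref{t-main} contains both parts of the original. The same argument yields \cite[Corollary~1.2]{ks}.

\begin{corollary}\label{c-fit}
A finite group $G$ has a soluble subgroup of Fitting height at least $\lambda(G)$.
\end{corollary}

In \cite{ks} the two parts have separate proofs. Each proof reduces to a transitive action on the simple factors of the socle, and then passes to the normalizer of a subgroup of prime-power order. This normalizer need not be $p$-soluble, so its own radical, socle and permutation action must be analysed in a further induction. Part (a) also requires an auxiliary length function. Later Fumagalli, Leinen and Puglisi \cite[Theorem~5.2]{flp} sharpened (a) to $\lambda(G)\leq L_2(G)$, using a reduction theorem that rests on a case-by-case study of subgroups of the simple groups. We do not recover their sharper constant.

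The simplification here is to choose a suitable \emph{soluble} subgroup in each simple group beforehand, without reference to $G$. We then extend the product of these subgroups not by its whole normalizer, but only by a soluble subgroup of the normalizer. The result is soluble by construction. The reduction to a transitive action, the analysis of nonsoluble normalizers and the auxiliary length function are then unnecessary, and a single statement, Proposition~\ref{p-lift}, serves for both parts and for the corollary.

Several ingredients are taken from \cite{ks}: the kernel subgroup and Lemma~\ref{l-kern}, the use of Sylow subgroups of even and of odd order in (a), the use of Thompson's theorem in (b), and the projection of commutators onto a simple factor, which also appears in \cite{ks26}. The Frattini argument for a product of intravariant subgroups can be found in \cite[Section~4]{flp}. Lemma~\ref{l-suppl} is well known, and the maximal choice in Lemma~\ref{l-local} is modelled on the first step of the usual proof of Thompson's theorem.

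Apart from elementary group theory we quote three results, all of which are also used in \cite{ks}. They are the Feit--Thompson theorem, Thompson's normal $p$-complement theorem, and Schreier's Conjecture. The last asserts that $\operatorname{Out}(S)$ is soluble for every finite simple group $S$ (see \cite{gls}), and is our only appeal to the classification.

\section{Preliminaries}

All groups are finite. A group is \emph{$p$-nilpotent} if it has a normal $p$-complement; this property passes to subgroups and quotients. The largest normal $p$-nilpotent subgroup of $H$ is $O_{p',p}(H)$. Since the upper $p$-series realizes the $p$-length, a soluble group $H$ of order divisible by $p$ satisfies
\begin{equation}\label{e-length}
l_p(H)=l_p\bigl(H/O_{p',p}(H)\bigr)+1.
\end{equation}

We use Thompson's theorem \cite{th} in its textbook form \cite[Theorem~6.23]{is}.

\begin{theorem}[Thompson]\label{t-th}
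Let $p$ be odd and let $P$ be a Sylow $p$-subgroup of a group $X$. If $N_X(D)$ is $p$-nilpotent for every nontrivial characteristic subgroup $D$ of $P$, then $X$ is $p$-nilpotent.
\end{theorem}

A subgroup $A$ of a group $S$ is \emph{intravariant} if every automorphism of $S$ maps $A$ to a conjugate of $A$ in $S$. For example, Sylow subgroups are intravariant.

Fix a prime $p$ and a group $G$. Let $R$ be the largest normal $p$-soluble subgroup of $G$, and let
$$
V/R=S_1\times\dots\times S_m
$$
be the socle of $G/R$. The $S_i$ are nonabelian simple groups of orders divisible by $p$, and $G$ permutes them by conjugation. The kernel of this permutation action is the \emph{kernel subgroup} $K(G)$; we omit $p$ from the notation. If $G$ is $p$-soluble, then $m=0$ and $K(G)=G$. Since $V\leq K(G)$, we have $K(G)\ne1$ whenever $G\ne 1$.

\begin{lemma}\label{l-kern}
We have $\lambda_p(G)\leq\lambda_p(G/K(G))+1$.
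\end{lemma}

\begin{proof}
The centralizer of $V/R$ in $G/R$ is a normal subgroup meeting the socle trivially, so it is trivial. Hence $K(G)/V$ embeds in $\prod_i\operatorname{Out}(S_i)$, which is soluble. Thus only $V/R$ can fail to be $p$-soluble in the series $1\leq R\leq V\leq K(G)$. Continue this series by the preimage of a series realizing $\lambda_p(G/K(G))$.
\end{proof}

\begin{lemma}\label{l-suppl}
Every soluble subgroup $Y$ of a homomorphic image of a group $X$ is the image of a soluble subgroup of $X$.
\end{lemma}

\begin{proof}
Let $B\leq X$ be minimal with image $Y$, and let $D$ be the kernel of $B\to Y$. If $T$ is a Sylow subgroup of $D$, then $B=DN_B(T)$ by the Frattini argument, so $N_B(T)=B$ by minimality. Hence $D$ is nilpotent and $B$ is soluble.
\end{proof}

\section{Lifting soluble subgroups and bounding the length}

We keep the notation $R$, $V$, $S_i$ of the preceding section.

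\begin{proposition}\label{p-lift}
Let $\mathfrak X$ be a class of groups closed under taking subgroups and homomorphic images. Suppose that each $S_i$ has a soluble intravariant subgroup that is not in $\mathfrak X$. Then every soluble subgroup $Y$ of $G/K(G)$ is the image of a soluble subgroup $H$ of $G$ such that all normal $\mathfrak X$-subgroups of $H$ lie in $K(G)$, and such that $H\notin\mathfrak X$ if $G$ is not $p$-soluble.
\end{proposition}

\begin{proof}
We have $K(G/R)=K(G)/R$. If a subgroup of $G/R$ has the required properties, then so does any soluble subgroup of $G$ mapping onto it. By Lemma~\ref{l-suppl} we may therefore assume that $R=1$.

Choose soluble intravariant subgroups $A_i\leq S_i$ with $A_i\notin\mathfrak X$, making the choice in one factor of each isomorphism type and transporting it to the others by isomorphisms. By intravariance, \emph{every} isomorphism $S_i\to S_j$ then maps $A_i$ to a conjugate of $A_j$ in $S_j$. Hence every $G$-conjugate of $A=A_1\times\dots\times A_m$ is a $V$-conjugate of $A$, that is, $G=N_G(A)V$. So $N_G(A)$ maps onto $G/K(G)$, and by Lemma~\ref{l-suppl} it has a soluble subgroup $B$ with image $Y$. Put
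$$
H=AB.
$$
This group is soluble, and its image is $Y$ because $A\leq K(G)$. If $G$ is not $p$-soluble, then $m\geq1$ and $A_1\leq H$, so $H\notin\mathfrak X$.

Suppose that a normal subgroup $N$ of $H$ contains an element $x\notin K(G)$, say $S_i^x\ne S_i$. For every $a\in A_i$ the commutator $a^{-1}a^x$ lies in $N\cap A$, and its coordinate in $S_i$ is $a^{-1}$. Thus $N\cap A$ projects onto $A_i$, and therefore $N\notin\mathfrak X$.
\end{proof}

For part (a) it is enough to take Sylow subgroups as the $A_i$.

\begin{proof}[Proof of Theorem~\ref{t-main}(a)]
Let $p=2$. We use induction on $|G|$ and may assume that $G$ is not soluble. Each nonabelian simple group has a nontrivial Sylow $2$-subgroup and a nontrivial Sylow subgroup of odd order. Hence, for any group, Proposition~\ref{p-lift} applies both to the class of groups of odd order and to the class of $2$-groups.

Put $G_1=G/K(G)$ and $G_2=G_1/K(G_1)$, and choose a soluble subgroup $H_2\leq G_2$ with $l_2(H_2)=L_2(G_2)$. By the proposition, $H_2$ is the image of a soluble subgroup $H_1\leq G_1$ with $O_2(H_1)\leq K(G_1)$. In turn, $H_1$ is the image of a soluble subgroup $H\leq G$ of even order with $O_{2'}(H)\leq K(G)$. The image of $O_{2',2}(H)$ in $H_1$ is a normal $2$-subgroup, so its image in $H_2$ is trivial. Now \eqref{e-length} gives $L_2(G)\geq l_2(H)\geq L_2(G_2)+1$. By Lemma~\ref{l-kern} and induction,
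$$
\lambda(G)\leq\lambda(G_2)+2\leq 2L_2(G_2)+2\leq 2L_2(G),
$$
as required.
\end{proof}

For odd $p$ a better choice of the $A_i$ raises the $p$-length at every step.

\begin{lemma}\label{l-local}
Let $p$ be odd. A group $S$ that is not $p$-nilpotent has a soluble intravariant subgroup that is not $p$-nilpotent.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $S$. Choose a characteristic subgroup $C$ of $P$ maximal subject to $N=N_S(C)$ not being $p$-nilpotent; the trivial subgroup satisfies this condition. Note that $P\leq N$. If $D/C$ is a nontrivial characteristic subgroup of $P/C$, then $D$ is characteristic in $P$. So $N_S(D)$ is $p$-nilpotent, and hence so is $N_{N/C}(D/C)=N_N(D)/C$. By Theorem~\ref{t-th}, $N/C$ has a normal $p$-complement $M/C$.

By the Schur--Zassenhaus theorem, $M=CW$ for a $p'$-subgroup $W$. If $W$ centralized $C$, then $W=O_{p'}(M)$ would be a normal $p$-complement of $N$. Hence some Sylow subgroup $Q$ of $W$ does not centralize $C$, and the soluble group $CQ$ is not $p$-nilpotent. Since $|N:W|$ is a power of $p$, the subgroup $Q$ is a Sylow subgroup of $N$.

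Finally, let $\alpha$ be an automorphism of $S$. After composing it with an inner automorphism we may assume that $P^\alpha=P$, whence $C^\alpha=C$ and $N^\alpha=N$. Then $Q^\alpha=Q^x$ for some $x\in N$, and $(CQ)^\alpha=(CQ)^x$. Thus $CQ$ is intravariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}(b)]
We use induction on $|G|$ and may assume that $G$ is not $p$-soluble. Put $K=K(G)$ and choose a soluble subgroup $Y\leq G/K$ with $l_p(Y)=L_p(G/K)$. No $S_i$ is $p$-nilpotent, so by Lemma~\ref{l-local} we can apply Proposition~\ref{p-lift} to the class of $p$-nilpotent groups. We obtain a soluble subgroup $H\leq G$ with image $Y$ such that $O_{p',p}(H)\leq K$. As $H$ is not $p$-nilpotent, $p$ divides $|H|$, and \eqref{e-length} gives $l_p(H)\geq l_p(Y)+1$. By Lemma~\ref{l-kern} and induction,
$$
\lambda_p(G)\leq\lambda_p(G/K)+1\leq l_p(Y)+1\leq l_p(H)\leq L_p(G),
$$
as required.
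\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-fit}]
Let $p=2$; we may assume that $G$ is not soluble. By induction on $|G|$ and Lemma~\ref{l-kern}, the group $G/K(G)$ has a soluble subgroup $Y$ of Fitting height at least $\lambda(G)-1$. Lemma~\ref{l-local}, used for an odd prime divisor of each $|S_i|$, shows that Proposition~\ref{p-lift} applies to the class of nilpotent groups. Hence $Y$ is the image of a soluble subgroup $H\neq1$ whose Fitting subgroup lies in $K(G)$. The Fitting height of $H$ then exceeds that of $Y$.
\end{proof}

\end{document}
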